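\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Xx}{\mathscr{X}}
\newcommand{\Hh}{\mathscr{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wo}{\setminus}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Sym}{\operatorname{Sym}}
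\newcommand{\SL}{\operatorname{SL}}

\begin{document}

\title[Non-algebraic limit affine structures]{The limit affine structure of a maximal degeneration need not be algebraic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Ricci-flat metrics on a maximally degenerating family of Calabi--Yau manifolds are expected to collapse to a real Monge--Amp\`ere metric on an affine manifold with singularities. Sustretov asked whether this affine structure can be described algebraically. We construct a maximal degeneration of smooth sextic hypersurfaces in $\PP^5$ whose limit along a ray is a $4$-sphere with exactly two Monge--Amp\`ere affine structures, and we prove that neither is piecewise linear or even semialgebraic. To identify the limit we show that smoothing a degenerating family of Calabi--Yau quotients to high order changes the metrics by a polynomially small amount. For K3 surfaces, we show that the limit affine structure need not depend semialgebraically on the polarisation.
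\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview of the results}

Consider a polarised family $X\to S^*$ of Calabi--Yau $n$-folds over a punctured disc. It is called a \emph{maximal degeneration} if the monodromy on $H^n(X_t)$ has a Jordan block of size $n+1$. Kontsevich and Soibelman \cite{KS} and Gross and Wilson \cite{GW} conjectured that the Ricci-flat metrics on $X_t$, rescaled to have diameter one, then converge to an $n$-dimensional space $B$. Outside a subset of codimension two, $B$ should have an integral affine structure in which the metric solves the real Monge--Amp\`ere equation. The space $B$ is also expected to be the dual intersection complex of a minimal model, and the geometry of a model gives that complex affine structures of its own.

Sustretov \cite{Sus} introduced sheaves $\Lambda^p$ on dual intersection complexes and related their cohomology to that of the nearby fibre. For Kulikov models of K3 surfaces, $\Lambda^1$ encodes a singular affine structure. His stated goal is the following problem \cite[Question~A]{Sus}: does the polarisation determine, in an algebraic way, the affine structures in which the limit metric is Monge--Amp\`ere? We give a negative answer, with ``algebraic'' understood as follows.

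Let $B$ be a compact metric space of dimension $n$. A \emph{Monge--Amp\`ere structure} on $B$ is an affine structure on the complement of a closed subset of topological dimension at most $n-2$, in whose charts the metric is locally that of a smooth Riemannian metric
$$
g_{ij}=\frac{\partial^2\phi}{\partial \xi_i\,\partial \xi_j},\qquad \det(g_{ij})=\mathrm{const}.
$$
We identify two structures that agree outside such a subset. The structure is \emph{algebraic} if $B$ has a homeomorphism with a compact real semialgebraic set under which the complement of such a subset is covered by finitely many semialgebraic open sets carrying semialgebraic affine coordinates.

An affine structure with piecewise linear charts on the complement of a codimension two subcomplex of a finite simplicial complex is algebraic. This covers the structures given by $\Lambda^1$, by minimal dlt models \cite{NXY} and by toric degenerations with polyhedral discriminant \cite{GS}, after any base change. The definition requires no rationality, and the homeomorphism is arbitrary.

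\vspace{2ex}
\noindent\textbf{Theorem~A}. There is a maximal degeneration $X\to S^*$ of smooth sextic hypersurfaces in $\PP^5$ with the following properties.
\begin{enumerate}
\item As $t\to0$ through positive real values, the Ricci-flat manifolds $X_t$ of diameter one converge in the Gromov--Hausdorff sense to a space $B$ homeomorphic to the $4$-sphere. It is the quotient of $\PP^2$, with a singular special K\"ahler metric, by complex conjugation.
\item The space $B$ has exactly two Monge--Amp\`ere structures. They are integral and Legendre dual to each other.
\item Neither of them is algebraic.
\end{enumerate}

\vspace{1ex}
The fibres $X_t$ are simply connected, with holonomy $\mathrm{SU}(4)$ and Picard number one, so there is no other polarisation to try. The obstruction lies in the singular set. In affine coordinates it contains a surface that lies in a hyperplane, and on no algebraic surface in that hyperplane.

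The limit is computed using the next theorem, which holds in every dimension.

\vspace{2ex}
\noindent\textbf{Theorem~B}. Let $Y\to S^*$ be a maximal degeneration, and let a finite group $G$ act faithfully on its fibres, preserving the holomorphic volume forms. Let $\Xx\subset\PP^m\times S\times S$ be a flat algebraic family with fibres $X_{t,s}$. Assume that its restriction to $\{s=0,\ t\ne0\}$ is $Y/G$ and that its general fibre is a Calabi--Yau manifold. Then for every sufficiently large integer $N$ the family $X_t=X_{t,t^N}$ is a maximal degeneration, and for some $c>0$
$$
d_{GH}(X_t,\,Y_t/G)=O(|t|^{c}).
$$
Here both spaces have their Ricci-flat metrics in the class $c_1(\Oo(1))$, without rescaling.

\vspace{2ex}
For trivial $G$ this says that a perturbation of high order does not change the limit.

On a surface the singular points are isolated, so the obstruction of Theorem~A cannot occur. There it is the dependence on the polarisation that fails to be algebraic.

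\vspace{2ex}
\noindent\textbf{Theorem~C}. There is a maximal degeneration of K3 surfaces with $\Q$-polarisations $L_\eps$, depending affinely on a small rational $\eps>0$, with the following property. In the complex affine structure on the limit for $L_\eps$, taken along $t>0$, two singular points are joined by a segment of their common invariant line of lattice length
$$
c\,\eps\log(1/\eps)+O(\eps),\qquad c>0.
$$
In particular this length is not a semialgebraic function of the polarisation.

\subsection{State of the art}

Gross and Wilson \cite{GW} obtained limits of K3 surfaces by hyperk\"ahler rotation of elliptic fibrations, and Odaka and Oshima \cite{OO} treated general K3 degenerations. The method was extended to hyperk\"ahler manifolds by Gross, Tosatti and Zhang \cite{GTZ13,GTZ16} and by Tosatti and Zhang \cite{TZ}. We use their collapsing theorem and their rotation argument. A smooth sextic is not hyperk\"ahler, and we reach it through O'Grady's double EPW sextics \cite{OG} and Theorem~B.

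For hypersurfaces, Li \cite{Li22} studied the Fermat family, and Hultgren, Jonsson, Mazzon and McCleerey \cite{HJMM} solved the real Monge--Amp\`ere equation for symmetric data on the boundary of a simplex. The affine structure in those cases is piecewise linear; see also \cite{MPS}. Andreasson and Hultgren \cite{AH} found that on other reflexive polytopes the singular set has to be allowed to depend on the solution. This is the closest earlier indication of Theorem~A that we know, although it gives no example of a non-algebraic limit. The recent work on special Lagrangian fibrations of the generic region, based on the valuatively independent bases of Blum and Liu (see \cite{Li26} and \cite[Theorem~3.2]{EM}), concerns an open set of almost full volume and does not locate the singular set.

For a fixed $t$, convergence of the metrics under smoothing is due to Rong and Zhang \cite{RZ}. Theorem~B needs an estimate that is polynomial in $t$ while the manifolds collapse. Its proof uses the bounds of Li \cite{Li20} and Li--Tosatti \cite{LT}. The use of cut-off functions to keep geodesics away from a divisor is familiar from \cite{Song}.

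\subsection{Motivation and discussion}

Kontsevich and Soibelman observed that a singular point of an affine surface can slide along its invariant line \cite{KS}. Different models of a degeneration give different positions, while the Ricci-flat metric selects one. One could hope that a well chosen model realises the metric position. Theorem~A shows that in general no model does. The structures in our example are still explicit, since their coordinates are real parts of periods.

Our results have three limits. We prove convergence in Theorem~A along one ray; this suffices for a counterexample, since a limit as $t\to0$ would have to equal $B$. We do not exclude that the affine structure becomes piecewise linear after its singular set is moved, which would be enough for cohomological applications such as those of \cite{Sus}. Finally, we have no analogue of Theorem~A for threefolds.

\subsection{Structure of the paper}

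Section~\ref{s:back} collects the results that we quote. Theorem~B is proved in Section~\ref{s:smooth}. The family of sextics is constructed in Section~\ref{s:sextic}, and the affine structures on its limit are studied in Section~\ref{s:affine}, which completes the proof of Theorem~A. Theorem~C is proved in Section~\ref{s:k3}.

\section{Background}\label{s:back}

\subsection{Degenerations and their metrics}

A Calabi--Yau manifold is a connected projective manifold with trivial canonical bundle. All families are algebraic: they are restrictions of algebraic families to small discs or bidiscs, whose coordinates are algebraic functions. We shrink the discs freely. The operator $dd^c$ is normalised so that curvature forms represent first Chern classes. For a holomorphic volume form put $\|\Omega\|^2=|\int\Omega\wedge\bar\Omega|$.

\begin{fact}[\cite{Schmid,BJ}]\label{f:norm}
For an algebraic family of volume forms $\Omega_t$ on a degeneration, $\|\Omega_t\|^2$ is comparable to $|t|^{b}\,|\log|t||^{j}$ for some $b\in\Q$ and $0\le j\le n$. The degeneration is maximal if and only if $j=n$.
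\end{fact}

\begin{fact}[{\cite[Theorem~1.4]{Li20}, \cite[Theorem~1.1]{LT}}]\label{f:li}
Embed a maximal degeneration in a projective space by a power of the polarisation. Write the Ricci-flat form as $\omega_t=\vartheta+dd^cu_t$, where $\vartheta$ is the appropriate multiple of the Fubini--Study form. Then $\osc u_t=O(|\log|t||)$, and the diameter of $\omega_t$ is $O(|\log|t||^{1/2})$.
\end{fact}

\begin{fact}[Segment inequality, {\cite[Theorem~2.11]{CC}}]\label{f:seg}
Take a closed Riemannian manifold of non-negative Ricci curvature, with diameter $R$ and volume measure $\mu$ of mass one. For any Borel function $F\ge0$,
$$
\iint\Big(\int_{\gamma_{xy}}F\Big)\,d\mu(x)\,d\mu(y)\le C R\int F\,d\mu ,
$$
where $\gamma_{xy}$ is a minimal geodesic and $C$ depends only on the dimension.
\end{fact}

\begin{fact}[{\cite[Section~2.6]{BCR}}]\label{f:loj}
Let $f_1,f_2$ be continuous semialgebraic functions on a semialgebraic set that is proper over $\{0<|t|\le t_0\}$, with $t_0<1$. Then $|f_i|\le|t|^{-C}$ for some $C$. If $f_2$ vanishes wherever $f_1$ does, then $|f_2|\le|t|^{-C}|f_1|^{\alpha}$ for some $C,\alpha>0$.
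\end{fact}

\subsection{Special K\"ahler metrics}

Let $f:M\to\PP^k$ be a Lagrangian fibration of a projective hyperk\"ahler manifold, with holomorphic symplectic form $\sigma$ and discriminant $D$. Integrating $\sigma$ over a locally constant integral $1$-cycle $\gamma$ in the fibres gives a closed holomorphic form $dz_\gamma$, defined locally on $\PP^k\wo D$.

\begin{fact}[\cite{Freed,DM96}]\label{f:sk}
As $\gamma$ runs through a basis, the functions $\Re z_\gamma$ are local coordinates. The polarisation of the fibres, read as a constant $2$-form in these coordinates, is the K\"ahler form of a metric $g$, called special K\"ahler. Moreover:
\begin{enumerate}
\item For $\theta\in\R/\pi\Z$ the functions $\Re(e^{i\theta}z_\gamma)$ define an integral affine structure $\nabla^\theta$ in which $g$ is Monge--Amp\`ere. Its Legendre dual is $\nabla^{\theta+\pi/2}$.
\item The differences between the Levi-Civita connection and the connections $\nabla^\theta$ are the tensors $\Re(\zeta\,\Xi)$ with $|\zeta|=1$. Here $\Xi$ is a holomorphic cubic form, proportional to the derivative of the period map of the fibres.
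\item The tangent bundle with $\nabla^0$ and the complex structure $J$ is the real variation of Hodge structure of weight one of the fibres.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite{GTZ13,GTZ16}, \cite[Theorem~1.2]{TZ}}]\label{f:tz}
Let $e=f^*c_1(\Oo(1))$ and let $h_1$ be an ample class. As $\eps\to0$, the Ricci-flat metrics in the classes $e+\eps h_1$ converge in the Gromov--Hausdorff sense to the completion of $(\PP^k\wo D,g)$, up to scale. The fibre over $b\notin D$ converges to $b$, and the completion is naturally homeomorphic to $\PP^k$.
\end{fact}

\subsection{Double EPW sextics}

We write the Beauville--Bogomolov form as a product.

\begin{fact}\label{f:epw}
Consider hyperk\"ahler fourfolds $Y$ of K3$^{[2]}$ type with an ample class $L$ such that $L^2=2$.
\begin{enumerate}
\item Their moduli space is irreducible, and the period map is an algebraic open embedding of it into an arithmetic quotient of the period domain \cite[Section~3]{DM19}.
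\item Automorphisms of any fourfold of K3$^{[2]}$ type act faithfully on $H^2$. Every $(Y,L)$ has an involution $\iota$ acting on $H^2$ by $v\mapsto-v+(v\cdot L)L$, and $\iota$ deforms with the pair \cite[Theorem~1.3]{Mar}, \cite{Deb}.
\item For general $(Y,L)$ the quotient $Y/\iota$ is a singular sextic hypersurface in $\PP^5$, and $L$ is the pull-back of $\Oo(1)$ \cite{OG}.
\end{enumerate}
\end{fact}

The involution changes the sign of the symplectic form, so it preserves the volume form.

\section{Smoothing to high order}\label{s:smooth}

In this section we prove Theorem~B. We project both families to $\PP^n$ and use the projection to carry the Ricci-flat potential from $Y_t/G$ to $X_t$. The result is a positive current on $X_t$, almost in the class $c_1(\Oo(1))$, which dominates the metric of $Y_t/G$ on a large open set. Intersection numbers then force the two Ricci-flat metrics to be close in $L^1$.

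A quantity is called \emph{negligible} if it is $O(|t|^c)$ for some $c>0$. Constants $C$ and $\alpha>0$ may change from line to line.

\subsection{Volume forms}

After replacing $s$ by $t^ks$ with $k$ large, any given algebraic curve in $S\times S$ pulls back to a subset of $\{ts=0\}$. This substitution only shifts $N$. We may therefore assume that $X_{t,s}$ is a Calabi--Yau manifold whenever $ts\neq0$. The fibres $X_{t,0}=Y_t/G$ have Gorenstein canonical singularities and trivial dualising sheaf. By the same substitution we may assume that an algebraic section $\Omega_{t,s}$ generates the relative dualising sheaf over $\{t\ne0\}$.

\begin{lemma}\label{l:mass}
There are $C,\alpha>0$ such that
$$
\left|\frac{\|\Omega_{t,s}\|^2}{\|\Omega_{t,0}\|^2}-1\right|\le|t|^{-C}|s|^{\alpha}.
$$
In particular $X_t=X_{t,t^N}$ is a maximal degeneration for large $N$.
\end{lemma}

\begin{proof}
Fix $t\ne0$. By inversion of adjunction \cite[Theorem~5.50]{KM}, the total space over the $s$-disc and its central fibre form a plt pair. So on a log resolution the strict transform of $X_{t,0}$ is the only component on which $\Omega$ has minimal weight. By \cite[Theorem~A]{BJ}, $\|\Omega_{t,s}\|^2\to\|\Omega_{t,0}\|^2$ as $s\to0$.

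Replace $t$ and $s$ by roots so that both monodromies are unipotent. By regularity of the Gauss--Manin connection, $\Omega$ is a meromorphic section of Deligne's canonical extension. In a frame of this extension the Hermitian intersection form is polynomial in $\log|t|$ and $\log|s|$. Hence, for an integer $b\geq 0$,
$$
\|\Omega_{t,s}\|^2=|ts|^{-2b}\sum_{j,k}f_{jk}(t,s)(\log|t|)^j(\log|s|)^k,
$$
a finite sum with $f_{jk}$ real analytic near the origin.

Replace each $f_{jk}$ by its Taylor polynomial of degree $2b$ in $s,\bar s$. The error is at most $|t|^{-C}|s|^{1/2}$. For fixed $t$, what remains is a linear combination of the functions $s^p\bar s^q|s|^{-2b}(\log|s|)^k$ with $p+q\le2b$. Such a combination has a limit as $s\to0$ only if it is constant, so it equals $\|\Omega_{t,0}\|^2$. Both assertions now follow from Fact~\ref{f:norm}.
\end{proof}

\subsection{Estimates on the quotient}

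Choose a linear subspace of $\PP^m$ of codimension $n+1$ disjoint from $X_{0,0}$. Its complement is the total space of $\Oo(1)^{m-n}$ over $\PP^n$, with projection $\pi$. All $X_{t,s}$ lie in a fixed compact subset of it. For $t\ne0$ they are Cohen--Macaulay, so $\pi:X_{t,s}\to\PP^n$ is finite and flat, of some degree $d$. Give $\Oo(1)$ the Fubini--Study metric, with curvature $\omega_0$ on $\PP^n$. Then $|z-x|$ is defined for two points in the same fibre of $\pi$.

\begin{lemma}\label{l:close}
For $t\neq0$, every point of $X_{t,s}$ is within $C|s|^{1/d}$ of a point of $X_{t,0}$ in the same fibre of $\pi$, and conversely.
\end{lemma}

\begin{proof}
Let $x_1(s),\dots,x_d(s)$ be the points of $X_{t,s}$ in a fixed fibre, counted with multiplicity, and let $z$ be one of them. For a linear functional $w$ of norm one on the fibre, the polynomial $\prod_i(T-w(x_i(s)))$ has coefficients that are holomorphic in $s$ and uniformly bounded. So they are uniformly Lipschitz in $s$, and $\prod_i|w(z-x_i(0))|\le C|s|$. We can choose $w$ with $|w(z-x_i(0))|\ge C^{-1}|z-x_i(0)|$ for all $i$, where $C$ depends only on $d$ and $m$. The converse is proved in the same way.
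\end{proof}

Let $Q_t$ be the discriminant of a general linear fibre coordinate for the cover $X_{t,0}\to\PP^n$. It is a form of degree $d(d-1)$ on $\PP^n$, non-zero for small $t\ne0$. We write $|Q_t|$ for its norm, pulled back by $\pi$, and scale it so that $|Q_t|\le1$. On each fibre $\{x_1,\dots,x_d\}$ of $X_{t,0}$,
\begin{equation}\label{e:sep}
|Q_t|\le C\min_{i\ne j}|x_i-x_j|.
\end{equation}
Write the Ricci-flat form of $X_{t,0}$ as $\omega=\pi^*\omega_0+dd^c\varphi_t$. The function $\varphi_t$ is smooth after pull-back to $Y_t$. Let $\mu=\omega^n/d$, a probability measure.

\begin{lemma}\label{l:holder}
There are $C,\alpha>0$ such that, for all $x,x'\in X_{t,0}$ and $\eta>0$,
$$
|\varphi_t(x)-\varphi_t(x')|\le|t|^{-C}\dist(x,x')^{\alpha},\qquad
\mu\{|Q_t|\le\eta\}\le|t|^{-C}\eta^{\alpha}.
$$
The distance is taken in $\PP^m$.
\end{lemma}

\begin{proof}
Work on $Y_t$, embedded by a power of the pull-back of $\Oo(1)$, and write $\omega=\vartheta+dd^cu_t$ as in Fact~\ref{f:li}. The Chern--Lu inequality for this embedding gives $\Delta_\omega\log\tr_\omega\vartheta\ge-A\tr_\omega\vartheta$, with $A$ independent of $t$. Therefore
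$$
\Delta_\omega\big(\log\tr_\omega\vartheta-(A+1)u_t\big)\ge\tr_\omega\vartheta-(A+1)n .
$$
The maximum principle and Fact~\ref{f:li} give $\tr_\omega\vartheta\le Ce^{(A+1)\osc u_t}\le|t|^{-C}$.

The function $\omega^n/\vartheta^n$ has mean one and is proportional to $|\Omega_{t,0}|^2_\vartheta$. By Fact~\ref{f:loj} it is at most $|t|^{-C}$. Together these two bounds give
$$
|t|^C\vartheta\le\omega\le|t|^{-C}\vartheta ,
$$
and so $|\Delta_\vartheta u_t|\le|t|^{-C}$.

By semialgebraicity, near each of its points $Y_t$ is a graph over a ball of radius $|t|^C$ in its tangent space, with bounded slope. The interior gradient estimate on these balls gives $|\nabla u_t|_\vartheta\le|t|^{-C}$. Up to a constant, $\varphi_t-u_t$ is the logarithm of a positive smooth semialgebraic function on $Y$, so it satisfies the same bound. Thus $\varphi_t$ is $|t|^{-C}$-Lipschitz on $Y_t$ for the ambient distance. It is also $G$-invariant. If $y,y'$ lie over $x,x'$, then Fact~\ref{f:loj} gives $\dist(Gy,y')\le|t|^{-C}\dist(x,x')^\alpha$. This proves the first estimate.

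By Fact~\ref{f:loj} again, the set $\{|Q_t|\le\eta\}\subset Y_t$ lies within distance $\rho=|t|^{-C}\eta^\alpha$ of the divisor $\{Q_t=0\}$. Both this divisor and $Y_t$ have fixed degree. So the set is covered by $O(\rho^{2-2n})$ balls of radius $2\rho$, each meeting $Y_t$ in $\vartheta$-volume $O(\rho^{2n})$. This proves the second estimate.
\end{proof}

Fix an integer $a$ so large that $r=|t|^a$ satisfies, for small $t$,
\begin{equation}\label{e:r}
|\varphi_t(x)-\varphi_t(x')|\le|t|\ \text{ if }|x-x'|\le2r,\qquad \mu\{|Q_t|\le r^{1/4}\}\le|t| .
\end{equation}
Then fix an integer $b$ such that the bound in Lemma~\ref{l:close} is at most $r^2$ for $|s|\le|t|^b$. From now on $N>b$.

\subsection{Transplanting the potential}

Let $U\subset X_{t,0}$ and $U_s\subset X_{t,s}$ be the open sets where $|Q_t|>r^{1/2}$. By \eqref{e:sep} the $d$ sheets of $U$ are more than $2r$ apart. For $|s|\le|t|^b$, Lemma~\ref{l:close} shows that sending a point to the nearest point in its fibre is a biholomorphism $\Phi_s:U_s\to U$. Put $\Phi=\Phi_{t^N}$ and $U'=U_{t^N}$.

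\begin{prop}\label{p:current}
There is a closed positive current $T$ on $X_t$, with continuous local potentials, of class $(1+(d-1)|t|)\,c_1(\Oo(1))$, such that $T\ge\Phi^*\omega$ on $U'$.
\end{prop}

\begin{proof}
For $z\in X_t$ let $x_1,\dots,x_d$ be the points of $X_{t,0}$ over $\pi(z)$, with multiplicity. Put
$$
\rho_i=\max(|z-x_i|,r^2),\qquad
\psi_i=\varphi_t(x_i)+|t|\sum_{j\ne i}\log\rho_j,\qquad
\psi(z)=\max_{\rho_i<r/2}\psi_i .
$$
By Lemma~\ref{l:close} there is an index $k$ with $\rho_k=r^2$. If $r/4\le\rho_i\le r$, then \eqref{e:r} gives
$$
\psi_k-\psi_i\ge-|t|+|t|\log\frac1{4r}>0 .
$$
So an index near the threshold $r/2$ never attains the maximum. Since the unordered tuple $(x_i)$ depends continuously on $z$, the function $\psi$ is continuous.

Where $Q_t\ne0$ the $x_i$ are local holomorphic functions of $z$, and $\psi$ is locally the maximum of a fixed set of the $\psi_i$. Each $z-x_j$ is a holomorphic section of $\pi^*\Oo(1)^{m-n}$, so $dd^c\log\rho_j\ge-\pi^*\omega_0$. Hence
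$$
(1+(d-1)|t|)\,\pi^*\omega_0+dd^c\psi_i\ge x_i^*\omega\ge0 .
$$
Thus $T=(1+(d-1)|t|)\,\pi^*\omega_0+dd^c\psi$ is positive outside a divisor. As $\psi$ is continuous, it is positive everywhere. On $U'$ only one index is admissible, and the corresponding $x_i$ is $\Phi(z)$.
\end{proof}

Let $\omega'$ be the Ricci-flat form of $X_t$ and put $\mu'=\omega'^n/d$. We identify $U'$ with $U$ by $\Phi$. Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $\omega'$ with respect to $\omega$ on $U$.

\begin{lemma}\label{l:L1}
If $N$ is large enough, the following quantities are negligible:
$$
\sup_U\Big|\frac{d\mu'}{d\mu}-1\Big|,\qquad
\int_U\sum_i|\lambda_i^{1/2}-1|\,d\mu,\qquad
\int_U\sum_i|\lambda_i^{-1/2}-1|\,d\mu' .
$$
\end{lemma}

\begin{proof}
The ratio $(\Phi_s^{-1})^*\Omega_{t,s}/\Omega_{t,0}$ is a continuous semialgebraic function on the set $\{|s|\le|t|^b,\ |Q_t|\ge r^{1/2}\}$. So it is at most $|t|^{-C}$, with $C$ independent of $N$. It is holomorphic in $s$ and equals $1$ at $s=0$. By the Schwarz lemma, at $s=t^N$ it differs from $1$ by at most $2|t|^{N-b-C}$. With Lemma~\ref{l:mass} this deals with the first quantity. In other words, $\prod\lambda_i-1$ is uniformly negligible.

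By Proposition~\ref{p:current}, with Bedford--Taylor products,
$$
\int_U\frac1n\sum_i\lambda_i\,d\mu=\frac1d\int_U\omega^{n-1}\wedge\omega'
\le\frac1d\int_{X_t}T^{n-1}\wedge\omega'=(1+(d-1)|t|)^{n-1}.
$$
Also $\mu(U)\ge1-|t|$ by \eqref{e:r}. Hence $\int_U\sum_i(\lambda_i-1-\log\lambda_i)\,d\mu$ is negligible. Since $(\lambda^{1/2}-1)^2\le\lambda-1-\log\lambda$, so is the second quantity. For the third, use $T\wedge\omega'^{n-1}$ in the same way.
\end{proof}

\subsection{Proof of Theorem~B}

Maximality was proved in Lemma~\ref{l:mass}. By Fact~\ref{f:li} both $Y_t$ and $X_t$ have diameter $O(|\log|t||^{1/2})$.

We first construct a cut-off function. The function $w=\max(\log|Q_t|,\log r)$ satisfies $\log r\le w\le0$ and $dd^cw\ge-d(d-1)\pi^*\omega_0$. On $X_t$ we therefore have
$$
\int dw\wedge d^cw\wedge\omega'^{n-1}\le\int(-w)\big(d(d-1)\pi^*\omega_0+dd^cw\big)\wedge\omega'^{n-1}\le C|\log r| .
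$$
The same bound holds on $Y_t$ with $\omega$. Let $\chi$ be a fixed smooth function of $w/\log r$, equal to $1$ where $|Q_t|\ge r^{1/4}$ and to $0$ where $|Q_t|\le r^{1/3}$. On both manifolds $\nabla\chi$ is bounded in $L^2$. By \eqref{e:r} and Lemma~\ref{l:L1}, the set $\{\chi\ne1\}$ has negligible measure on both. So $\nabla\chi$ is negligible in $L^1$.

Apply Fact~\ref{f:seg} on $Y_t$ to $F=|\nabla\chi|+1_U\sum_i|\lambda_i^{1/2}-1|$. Minimal geodesics of $Y_t/G$ lift to minimal geodesics of $Y_t$. Hence, outside a set of pairs of negligible measure, two points of $Y_t/G$ satisfy $\chi=1$ and are joined by a minimal geodesic along which $\int F$ is negligible. Such a geodesic stays in $\{\chi>0\}\subset U$, and its $\omega'$-length exceeds its $\omega$-length by a negligible amount. The same argument applies on $X_t$ with the roles exchanged.

Let $\mathsf d$ and $\mathsf d'$ be the distances of $Y_t/G$ and $X_t$. For $\eps=|t|^c$, call a pair $(x,y)$ \emph{good} if $x,y\in U$ and $|\mathsf d(x,y)-\mathsf d'(x,y)|\le\eps$. We have shown that, for some $c>0$, the good pairs have measure at least $1-\eps$ in both spaces.

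Let $E\subset U$ consist of those $x$ for which $(x,y)$ is good for all $y$ outside a set of measure $\eps^{1/2}$, for both $\mu$ and $\mu'$. The complement of $E$ has measure $O(\eps^{1/2})$ in both spaces. Put $\eta=\eps^{1/(8n)}$. By the Bishop--Gromov inequality, every ball of radius $\eta$ in either space has measure at least $C^{-1}\eps^{1/4}|\log|t||^{-n}$, which is much larger than $\eps^{1/2}$. So $E$ is $\eta$-dense in both spaces.

For the same reason, given $x_1,x_2\in E$ there is $y$ with $\mathsf d(x_2,y)\le\eta$ such that $(x_1,y)$ and $(x_2,y)$ are good. Then
$$
\mathsf d'(x_1,x_2)\le\mathsf d'(x_1,y)+\mathsf d'(y,x_2)\le\mathsf d(x_1,x_2)+2\eta+2\eps .
$$
The reverse inequality follows by symmetry. Hence $d_{GH}(X_t,Y_t/G)=O(\eta)$. \qed

\vspace{1ex}
Here is a first application, in which the limit is algebraic.

\begin{cor}
For each $n\ge2$ there is a maximal degeneration of smooth double covers of $\PP^n$, branched in degree $2n+2$, whose rescaled Ricci-flat metrics converge to the double of a flat simplex, namely of an alcove of type $A_n$.
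\end{cor}

\begin{proof}
Let $E_t$ be a maximal degeneration of elliptic curves, let $Y_t$ be the kernel of the sum $E_t^{n+1}\to E_t$, and let $G$ be the alternating group on $n+1$ letters. The quotient of $Y_t$ by the symmetric group is $\PP^n$, so $Y_t/G$ is a double cover $w^2=F_t$ with $\deg F_t=2n+2$. Apply Theorem~B to $w^2=F_t+sF$ with $F$ general. The rescaled flat manifolds $Y_t$ converge to the kernel of the sum $(\R/\Z)^{n+1}\to\R/\Z$. Its quotient by $G$ is the doubled alcove.
\end{proof}

\section{A degeneration of sextic fourfolds}\label{s:sextic}

\subsection{A Lagrangian fibration}\label{s:fibration}

Call a smooth plane sextic $\Gamma$ \emph{ordinary} if each tangent line meets it with multiplicities $(2,1,1,1,1)$, $(3,1,1,1)$ or $(2,2,1,1)$. This is a non-empty Zariski open condition. By the Pl\"ucker formulas, flexes and bitangents both occur.

\begin{lemma}
There is a double plane $K$, branched along an ordinary sextic $\Gamma$, with period $\ell+i\kappa\lambda$, where $\ell,\lambda$ are orthogonal integral classes, $\ell^2=2$ and $\kappa=(2/\lambda^2)^{1/2}$.
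\end{lemma}

\begin{proof}
Choose orthogonal vectors $H,\ell$ of square $2$ in the K3 lattice. The period domain of $H^\perp$ has complex dimension $19$. Outside a nowhere dense closed analytic subset, its points are periods of double planes with ordinary branch curve. The points $[\ell+iv]$, with $v$ real, orthogonal to $H$ and $\ell$, and $v^2=2$, form a totally real submanifold of real dimension $19$. It is not contained in that analytic subset, and the points for which $v$ has rational direction are dense in it.
\end{proof}

Let $M$ be the moduli space of stable sheaves on $K$ with Mukai vector $(0,H,1)$, for a generic polarisation. It is a projective fourfold of K3$^{[2]}$ type, and $H^2(M,\Z)$ is Hodge isometric to the orthogonal complement of the Mukai vector \cite{Yos}. So we may regard $\ell$ and $\lambda$ as classes on $M$, and normalise the symplectic form by $[\sigma]=\ell+i\kappa\lambda$.

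The support map $f:M\to|H|=\PP^2$ is a Lagrangian fibration \cite{Bea}. Its smooth fibres are Picard varieties of the genus two curves in $|H|$, and its discriminant $D$ is the dual curve of $\Gamma$. Write $K$ as $w^2=F(x,y)$ and a line as $y=ax+b$. The form $\sigma$ identifies the tangent space of $|H|$ at a curve with the holomorphic $1$-forms on that curve, by contraction with $dx\wedge dy/w$ \cite{Bea,DM96}. So, after rescaling $F$,
\begin{equation}\label{e:periods}
dz_\gamma=\Big(\int_\gamma\frac{x\,dx}{w}\Big)da+\Big(\int_\gamma\frac{dx}{w}\Big)db,\qquad w^2=F(x,ax+b).
\end{equation}
Let $g$ be the special K\"ahler metric of $f$.

\subsection{Hyperk\"ahler rotation}

\begin{prop}\label{p:rot}
There are a maximal degeneration $(Y,L)\to S^*$ of fourfolds of K3$^{[2]}$ type with $L^2=2$, and an antiholomorphic involution $c$ of $\PP^2$ preserving $g$, such that:
\begin{enumerate}
\item as $t\to0$ through positive values, the rescaled quotients $Y_t/\iota$ converge to $B=(\PP^2,g)/c$;
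\item $c^*\nabla^\theta=\nabla^{-\theta}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $e=f^*c_1(\Oo(1))$. In the plane spanned by $e$ and an ample class, take the rational class $h$ with $h^2=0$ and $h\cdot e=1$. For large real $y$ the class $h_y=h+\frac12y^2\lambda^2e$ is K\"ahler on $M$. The three K\"ahler forms of its Ricci-flat metric have classes
$$
h_y,\qquad (y/\kappa)\,\ell,\qquad y\lambda .
$$
Let $M_y$ be the same Riemannian manifold with the second complex structure. Then $\ell$ is an ample class of square $2$ on $M_y$. The period of $M_y$ is $[y\lambda+ih_y]=[p(iy)]$, where
$$
p(\tau)=h-\tau\lambda-\tfrac12\tau^2\lambda^2e .
$$

The map $\tau\mapsto[p(\tau)]$ sends the upper half plane to the period domain of $\ell^\perp$. It is equivariant for $\SL_2(\Q)$, acting on the span of $h,\lambda,e$ as on binary quadratic forms and trivially on the orthogonal complement. A principal congruence subgroup, of some level $k$, preserves the lattice. We obtain a map from a modular curve to the period space, which is algebraic by Borel's theorem. Its image meets the moduli space of Fact~\ref{f:epw}, so all but finitely many points map into it.

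Near the cusp use the algebraic coordinate $t=j(\tau)^{-1/k}$, which is positive for $\tau=iy$. After replacing $t$ by a root, we obtain a family $(Y,L)\to S^*$ with its involution $\iota$. By the Torelli theorem its fibres over $t>0$ are the pairs $(M_y,\ell)$. The monodromy is a translation in $\tau$, so it has a Jordan block of size $3$ on $H^2$. It then has one of size $5$ on $\Sym^2H^2\subset H^4$, and the degeneration is maximal.

The involution $\iota$ of $M_y$ is an isometry. It preserves the second K\"ahler form and reverses the other two. So it is an antiholomorphic involution of $M$ with $\iota^*\sigma=\bar\sigma$. It does not depend on $y$, because the composite of two such involutions is an automorphism of $M$ acting trivially on $H^2$. Since $\iota^*e=-e$, it permutes the fibres of $f$ and induces an antiholomorphic involution $c$ of $\PP^2$.

By Fact~\ref{f:tz} the rescaled $M_y$ converge to $(\PP^2,g)$, and the isometries $\iota$ converge to $c$. Hence the quotients converge to $B$. Finally, $\iota^*\sigma=\bar\sigma$ gives $c^*dz_{\iota_*\gamma}=d\bar z_\gamma$, which proves (2).
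\end{proof}

Every antiholomorphic involution of $\PP^2$ is conjugate to the standard one. So $c$ has fixed locus $\R\PP^2$, and $B$ is a $4$-sphere by the theorem of Kuiper and Massey \cite{Kui}.

\subsection{Smoothing the quotient}

\begin{prop}\label{p:sextic}
There is a maximal degeneration of smooth sextics in $\PP^5$ whose rescaled Ricci-flat metrics converge to $B$ as $t\to0$ through positive values.
\end{prop}

\begin{proof}
For any pair $(Y',L')$ as in Fact~\ref{f:epw}, the norm of $L'$ is an ample line bundle on $Y'/\iota$. For a general pair it is $\Oo(2)$ on a sextic. The pairs form a bounded family, so a fixed $k$-th power of the norm is always very ample and has no higher cohomology.

Let $\Hh$ be the closure, in the Hilbert scheme, of the irreducible locus of smooth sextic fourfolds embedded by a basis of $H^0(\Oo(2k))$. It contains the singular sextics embedded in this way. When $(Y',L')$ is deformed, the embedded quotient deforms in a flat family. By Fact~\ref{f:epw}, arbitrarily small deformations have a sextic as quotient. So every embedded $Y'/\iota$ is a point of $\Hh$.

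The family $Y/\iota$ therefore gives an algebraic map $S\to\Hh$. After replacing $t$ by a root, it lifts to a map $v$ into a resolution of $\Hh$. In \'etale coordinates at $v(0)$, consider $(t,s)\mapsto v(t)+sv_1$ for a general vector $v_1$. The pull-back of the universal family satisfies the hypotheses of Theorem~B, and its general fibre is a smooth sextic. For large $N$ and small $t\ne0$, the fibres $X_{t,t^N}$ are then smooth sextics. After a further base change they embed in $\PP^5$ as a family. Theorem~B and Proposition~\ref{p:rot} give the limit.
\end{proof}

\section{Affine structures on the limit}\label{s:affine}

Let $\Gamma^\circ\subset\Gamma$ be the complement of the flexes and of the points on which a bitangent touches $\Gamma$. We identify it with the smooth locus of $D$. For $p\in\Gamma^\circ$ the corresponding curve in $|H|$ has an equation $w^2=x^2q_p(x)$, where $q_p$ is a quartic with simple non-zero roots. Its normalisation is the genus one curve $E_p:\ w^2=q_p(x)$, and the node has two distinct preimages $P_\pm\in E_p$. Since $\Gamma$ is ordinary, we have:
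\begin{itemize}
\item[(a)] as $p$ tends to a point of bitangency, $E_p$ acquires a node, so the family $E_p$ is not isotrivial;
\item[(b)] as $p$ tends to a flex, $E_p$ stays smooth and $P_+$ and $P_-$ come together.
\end{itemize}

\subsection{Classification}

\begin{lemma}\label{l:irred}
The map $\Xi:\Sym^2T\to T^*$ of holomorphic bundles is surjective at a general point of $\PP^2\wo D$. Every locally defined $\nabla^0$-parallel endomorphism of the real tangent bundle that commutes with $J$ is a real scalar.
\end{lemma}

\begin{proof}
By (a), the image of $|H|$ in the moduli space of stable curves of genus two contains a curve in the boundary. It also meets the interior, so it is a surface. The period map is therefore generically an immersion, which is the first assertion.

An endomorphism as in the second assertion continues along all paths, and it keeps commuting with $J$ by analyticity. So these endomorphisms form a local system. On it the form $\tr(PP^*)$ is positive definite and flat, because the metric adjoint of a $J$-linear map equals its symplectic adjoint. The Picard--Lefschetz transformations act on this local system unipotently and isometrically, hence trivially. So $P$ commutes with them, and every vanishing cycle is an eigenvector of $P$. They generate the monodromy group, and the vanishing cycles are conjugate up to sign since $D$ is irreducible. Thus the eigenvalues agree. The vanishing cycles span, because $b_1(K)=0$, so $P$ is a scalar.
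\end{proof}

\begin{prop}\label{p:class}
Let $\nabla$ be an affine structure on a connected open subset of $\PP^2\wo D$ in which $g$ is Monge--Amp\`ere. Then $\nabla=\nabla^\theta$ for a unique $\theta\in\R/\pi\Z$.
\end{prop}

\begin{proof}
The charts of $\nabla$ are smooth for the given smooth structure, by the Myers--Steenrod theorem. Write $\nabla=\nabla^g-A$, where $\nabla^g$ is the Levi-Civita connection. As a cubic form, $A$ is half the third derivative of the potential. It is symmetric, and trace-free by the Monge--Amp\`ere equation. The connections $\nabla^g\pm A$ are both flat. So $\nabla^gA$ is totally symmetric, and the curvature of $g$ is
\begin{equation}\label{e:gauss}
R(u,v)=-[A_u,A_v].
\end{equation}

In an orthonormal frame $(e_i)$ we have $\sum A(e_i,e_i)=0$ and $\sum A(e_i,Je_i)=0$. Hence
\begin{align*}
\sum_{i,j}\la R(e_i,e_j)e_j,e_i\ra&=|A|^2,\\
\sum_{i,j}\la R(e_i,e_j)Je_j,Je_i\ra&=\sum_{i,j}\la A(e_i,Je_j),A(Je_i,e_j)\ra .
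\end{align*}
The left sides agree since $g$ is K\"ahler. Equality in the Cauchy--Schwarz inequality gives $A(u,Jv)=A(Ju,v)$. Thus $A=\Re\Xi'$ for a cubic form $\Xi'$ of type $(3,0)$. The symmetry of $\nabla^gA$ shows that $\Xi'$ is holomorphic.

Regard $\Xi$ and $\Xi'$ as maps $\Sym^2T\to T^*$. By \eqref{e:gauss}, the curvature tensor is a fixed multiple of each of the Hermitian forms $\Xi^*\Xi$ and $\Xi'^*\Xi'$. So these forms agree. On the connected dense open set where $\Xi$ is surjective, it follows that
$$
\Xi'(u,v,w)=\Xi(u,v,Vw)
$$
for a holomorphic unitary endomorphism $V$ of $T$. Since $V^*=V^{-1}$ is also holomorphic, $V$ is $\nabla^g$-parallel.

The symmetry of $\Xi'$ gives $\Xi(u,Vv,w)=\Xi(u,v,Vw)$. Hence each spectral projection of $V$ is $\nabla^g$-parallel, commutes with $J$, and commutes with the operators $(\Re\zeta\Xi)_u$ for all $\zeta$. It is therefore $\nabla^0$-parallel. By Lemma~\ref{l:irred}, $V$ is a constant of modulus one. Now Fact~\ref{f:sk} gives $\nabla=\nabla^\theta$. If $\nabla^\theta=\nabla^{\theta'}$ with $\theta\ne\theta'$, then $J$ would be $\nabla^0$-parallel, contrary to the same lemma.
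\end{proof}

\subsection{The discriminant in affine coordinates}

Near $p\in\Gamma^\circ$ choose a basis $\delta,\alpha,\beta,\gamma$ of the first homology of the nearby smooth curves as follows. The cycle $\delta$ vanishes, $\alpha$ and $\beta$ specialise to a basis of $H_1(E_p,\Z)$, and $\gamma$ specialises to a path from $P_-$ to $P_+$.

The functions $z_\delta,z_\alpha,z_\beta$ are holomorphic across $D$. Suppose that the line is tangent to $\Gamma$ at $x=x_0$. Taking the residue in \eqref{e:periods} shows that $dz_\delta$ is a non-zero multiple of $x_0\,da+db$, which is the conormal of $D$. So after adding a constant, $z_\delta$ is a local equation of $D$. By the Picard--Lefschetz formula,
\begin{equation}\label{e:log}
z_\gamma=\pm\frac1{2\pi i}z_\delta\log z_\delta+(\text{a holomorphic function}).
\end{equation}
In particular $z_\gamma$ has a boundary value on $D$. For a vector tangent to $D$, the integrand in \eqref{e:periods} is a multiple of $(x-x_0)dx/w$. This is a non-zero holomorphic form $\eta$ on $E_p$. So along $\Gamma^\circ$, with respect to a local parameter,
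\begin{equation}\label{e:along}
z_\alpha'=\int_\alpha\eta,\qquad z_\beta'=\int_\beta\eta,\qquad z_\gamma'=\int_{P_-}^{P_+}\eta .
\end{equation}

Fix $\theta$ and put $\xi_\bullet=\Re(e^{i\theta}z_\bullet)$. Since $z_\alpha'/z_\beta'$ is not real, $(\xi_\alpha,\xi_\beta)$ are real coordinates on $\Gamma^\circ$. The map $\xi=(\xi_\alpha,\xi_\beta,\xi_\gamma)$ thus sends the germ of $D$ at $p$ onto a germ of a real analytic surface $\Sigma\subset\R^3$.

\begin{prop}\label{p:transc}
No non-zero polynomial on $\R^3$ vanishes on $\Sigma$.
\end{prop}

The proof is a monodromy argument in the spirit of Manin's theorem of the kernel.

\begin{proof}
Suppose that the Zariski closure $\bar\Sigma$ is a surface. By \eqref{e:along}, the map $\xi$ continues analytically along all paths in $\Gamma^\circ$. Its monodromy consists of affine transformations of $\R^3$ that are compatible with the projection to the $(\xi_\alpha,\xi_\beta)$-plane. A polynomial vanishing on one branch of $\xi$ vanishes on all branches. So $\bar\Sigma$ is invariant under the monodromy group, and under its Zariski closure $\mathscr G$.

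The linear part of the action on the plane is the monodromy of the family $E_p$. By (a) it has finite index in $\SL_2(\Z)$. So the Lie algebra of $\mathscr G$ maps onto $\mathfrak{sl}_2(\R)$, and by Levi's theorem this surjection splits.

The resulting copy of $\mathfrak{sl}_2(\R)$ acts on the affine functions on $\R^3$ and preserves the flag
$$
\la1\ra\subset\la1,\xi_\alpha,\xi_\beta\ra\subset\la1,\xi_\alpha,\xi_\beta,\xi_\gamma\ra .
$$
The successive quotients are trivial, standard and trivial. By complete reducibility there is an invariant function $\nu=\xi_\gamma-b_1\xi_\alpha-b_2\xi_\beta$ with $b_1,b_2\in\R$. Also, after adding constants to them, $\xi_\alpha$ and $\xi_\beta$ span a standard representation. So outside one line, the orbits are the punctured planes $\{\nu=\mathrm{const}\}$. The surface $\bar\Sigma$ contains only finitely many planes. Hence $\nu$ is constant on $\Sigma$.

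A holomorphic function with constant real part is constant. By \eqref{e:along} we obtain
$$
\int_{P_-}^{P_+}\eta=b_1\int_\alpha\eta+b_2\int_\beta\eta
$$
identically in $p$. Continue this relation along a path ending at a flex. By (b) the left side tends to a period of the smooth limiting curve, so $b_1$ and $b_2$ are integers. Then $P_+=P_-$ on $E_p$ for $p\in\Gamma^\circ$, by Abel's theorem. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~A}

Part (1) is Proposition~\ref{p:sextic}.

Let $\nabla$ be a Monge--Amp\`ere structure on $B$. A closed subset of dimension at most two does not disconnect a connected $4$-manifold. So by Proposition~\ref{p:class} the pull-back of $\nabla$ to $\PP^2$ is $\nabla^\theta$ for a single $\theta$. It is $c$-invariant, and Proposition~\ref{p:rot} gives $\theta\in\{0,\pi/2\}$. Conversely, these two structures descend to the image of $\PP^2\wo(D\cup\R\PP^2)$. They remain integral, because $\iota$ preserves the integral homology of the fibres. This proves (2).

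Suppose now that $\nabla$ is algebraic. Fix a semialgebraic structure on $B$ and finitely many semialgebraic affine charts. The complement $Z$ of their union is closed and semialgebraic, of dimension at most two. Choose $p\in\Gamma^\circ$ outside $\R\PP^2$. Let $O$ be a small semialgebraic open neighbourhood of its image in $B$, identified with a neighbourhood of $p$ in $\PP^2$. By \eqref{e:log} the monodromy of $\nabla^\theta$ around $D$ is not trivial, so $D\cap O\subset Z$.

The set $W=\{\xi_\delta=0\}\subset O$ is a $3$-manifold containing $D\cap O$. The monodromy around $D$ changes $\xi_\gamma$ by a multiple of $\xi_\delta$. So by \eqref{e:log} the map $\xi:W\to\R^3$ is single-valued and continuous.

Each chart meets $O$ in finitely many connected components. On each of them, $\xi_\delta$ and every branch of $\xi$ are affine functions of the chart coordinates, and hence semialgebraic. Therefore $W\wo Z$ and the graph of $\xi$ over it are semialgebraic. The set $W\wo Z$ is dense in $W$, because $\dim Z\le2$. Taking closures in $O$ and in $O\times\R^3$, we find that $W$ and $\xi:W\to\R^3$ are semialgebraic.

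It follows that $\xi(W\cap Z)$ is a semialgebraic subset of $\R^3$ of dimension at most two. So a non-zero polynomial vanishes on it. But it contains $\Sigma$, which contradicts Proposition~\ref{p:transc}. This proves (3). \qed

\section{Degenerations of K3 surfaces}\label{s:k3}

\subsection{A segment of polarisations}

Write the K3 lattice as $\la e,h\ra\oplus\Lambda'$, with $e^2=h^2=0$ and $e\cdot h=1$. A K3 surface with period in $\Lambda'\otimes\C$ is elliptic with a section. For a suitable marking the fibre has class $e$ and the section has class $h-e$. The reducible fibres correspond to the roots of $\Lambda'$ orthogonal to the period.

Fix a root $\delta\in\Lambda'$. For periods in a dense open subset of the period domain of $\delta^\perp\cap\Lambda'$, the only such roots are $\pm\delta$, and the reducible fibre has type $I_2$. Choose such a period of the form $L_0+i\kappa_0\lambda$, with $L_0$ and $\lambda$ integral and orthogonal. Put
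$$
L_\eps=L_0-\tfrac12\eps\delta,\qquad \kappa_\eps=(L_\eps^2/\lambda^2)^{1/2},\qquad \sigma_\eps=L_\eps+i\kappa_\eps\lambda .
$$
For small complex $\eps$ these are the periods of a holomorphic family of elliptic surfaces $M_\eps$, and $\sigma_\eps\cdot\delta=\eps$. For $\eps\ne0$ all fibres of $M_\eps$ are irreducible, so $h+ue$ is K\"ahler for $u\ge2$.

For $\eps>0$, rotate $M_\eps$ as in Proposition~\ref{p:rot}. The result has K\"ahler class $L_\eps$ and period $p(iy)$, which does not depend on $\eps$. For fixed $y$ the classes $L_\eps$ therefore form a segment that avoids all root hyperplanes of this period. So they lie in one chamber, and by the Torelli theorem the rotated marked surface does not depend on $\eps$. The modular curve argument of Proposition~\ref{p:rot} now gives a single maximal degeneration $Y\to S^*$. For each small rational $\eps>0$ it is polarised by $L_\eps$ near $t=0$.

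By Fact~\ref{f:tz}, the limit for $L_\eps$ along $t>0$ is the base of $M_\eps$. The \emph{complex affine structure} on it has as coordinates the fluxes of $\Im\Omega_t$, where $\Omega_t$ is the volume form of $Y_t$ with period one on the torus fibre. It is the structure that is expected to match the dual intersection complex. Here $\Omega_t$ has class $p(iy)$, so $\Im\Omega_t=-(y/\kappa_\eps)\Im\sigma_\eps$. Dividing by $y$, which is proportional to $|\log t|$ in the limit, we obtain the integral affine coordinates $\kappa_\eps^{-1}\Im z_\gamma$.

\subsection{Proof of Theorem~C}

Near the $I_2$ fibre choose a basis $\gamma_1,\gamma_2$ of the homology of the fibres, with $\gamma_1$ the vanishing cycle. Then $z=z_{\gamma_1}$ is a local coordinate on the base, holomorphic in $\eps$.

For $\eps\ne0$ the $I_2$ fibre splits into two nodal fibres with the same vanishing cycle. Over the segment joining them, $\gamma_1$ sweeps out a sphere whose class is $\pm\delta$ modulo $e$. So the two critical values of $z$ differ by $\pm\sigma_\eps\cdot\delta$, and we may take them to be $0$ and $\eps$. The reciprocal of the $j$-invariant is $z(z-\eps)$ times a unit. Hence the period ratio satisfies
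$$
\Im\frac{dz_{\gamma_2}}{dz}=-\frac1{2\pi}\log|z(z-\eps)|+O(1),
$$
uniformly in $\eps$. This is the usual logarithmic term near a nodal fibre, as in \cite{GW}.

For $\eps>0$ both singular points lie on the invariant line $\{\Im z=0\}$. The lattice length of the segment between them is measured by the other coordinate, and equals
$$
\frac1{\kappa_\eps}\int_0^\eps\Big(-\frac1{2\pi}\log\big(z(\eps-z)\big)+O(1)\Big)dz
=\frac{\eps}{\pi\kappa_0}\log\frac1\eps+O(\eps).
$$
A non-zero semialgebraic function of $\eps$ is asymptotic to a multiple of a rational power of $\eps$ as $\eps\to0^+$. So no semialgebraic function takes these values at all small rational $\eps>0$. \qed

\footnotesize
\begin{thebibliography}{HJMM24}

\bibitem[AH23]{AH} R.~Andreasson and J.~Hultgren. Solvability of Monge--Amp\`ere equations and tropical affine structures on reflexive polytopes. arXiv:2303.05276.

\bibitem[BCR98]{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy. \emph{Real algebraic geometry}. Springer, 1998.

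\bibitem[Bea91]{Bea} A.~Beauville. Syst\`emes hamiltoniens compl\`etement int\'egrables associ\'es aux surfaces K3. \emph{Sympos. Math.} XXXII, Academic Press, 1991.

\bibitem[BJ17]{BJ} S.~Boucksom and M.~Jonsson. Tropical and non-Archimedean limits of degenerating families of volume forms. \emph{J. \'Ec. polytech. Math.} 4, 2017.

\bibitem[CC96]{CC} J.~Cheeger and T.~Colding. Lower bounds on Ricci curvature and the almost rigidity of warped products. \emph{Ann. of Math.} 144, 1996.

\bibitem[Deb18]{Deb} O.~Debarre. Hyperk\"ahler manifolds. arXiv:1810.02087.

\bibitem[DeM17]{DM19} O.~Debarre and E.~Macr\`i. On the period map for polarized hyperk\"ahler fourfolds. arXiv:1704.01439.

\bibitem[DoM96]{DM96} R.~Donagi and E.~Markman. Spectral covers, algebraically completely integrable Hamiltonian systems, and moduli of bundles. \emph{Lecture Notes in Math.} 1620, Springer, 1996.

\bibitem[EM26]{EM} P.~Engel and M.~Mauri. Hyperk\"ahler SYZ conjecture. arXiv:2610.12277.

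\bibitem[Fre99]{Freed} D.~Freed. Special K\"ahler manifolds. \emph{Comm. Math. Phys.} 203, 1999.

\bibitem[GS06]{GS} M.~Gross and B.~Siebert. Mirror symmetry via logarithmic degeneration data, I. \emph{J. Differential Geom.} 72, 2006.

\bibitem[GTZ13]{GTZ13} M.~Gross, V.~Tosatti and Y.~Zhang. Collapsing of abelian fibered Calabi--Yau manifolds. \emph{Duke Math. J.} 162, 2013.

\bibitem[GTZ16]{GTZ16} M.~Gross, V.~Tosatti and Y.~Zhang. Gromov--Hausdorff collapsing of Calabi--Yau manifolds. \emph{Comm. Anal. Geom.} 24, 2016.

\bibitem[GW00]{GW} M.~Gross and P.~M.~H.~Wilson. Large complex structure limits of K3 surfaces. \emph{J. Differential Geom.} 55, 2000.

\bibitem[HJMM24]{HJMM} J.~Hultgren, M.~Jonsson, E.~Mazzon and N.~McCleerey. Tropical and non-Archimedean Monge--Amp\`ere equations for a class of Calabi--Yau hypersurfaces. \emph{Adv. Math.} 439, 2024.

\bibitem[KM98]{KM} J.~Koll\'ar and S.~Mori. \emph{Birational geometry of algebraic varieties}. Cambridge University Press, 1998.

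\bibitem[KS06]{KS} M.~Kontsevich and Y.~Soibelman. Affine structures and non-Archimedean analytic spaces. \emph{Progr. Math.} 244, 2006.

\bibitem[Kui74]{Kui} N.~Kuiper. The quotient space of $\C P(2)$ by complex conjugation is the 4-sphere. \emph{Math. Ann.} 208, 1974.

\bibitem[Li20]{Li20} Y.~Li. Uniform Skoda integrability and Calabi--Yau degeneration. arXiv:2006.16961.

\bibitem[Li22]{Li22} Y.~Li. Strominger--Yau--Zaslow conjecture for Calabi--Yau hypersurfaces in the Fermat family. \emph{Acta Math.} 229, 2022.

\bibitem[Li26]{Li26} Y.~Li. Valuative independence and metric SYZ conjecture. arXiv:2605.00516.

\bibitem[LT20]{LT} Y.~Li and V.~Tosatti. Diameter bounds for degenerating Calabi--Yau metrics. arXiv:2006.13068.

\bibitem[Mar11]{Mar} E.~Markman. A survey of Torelli and monodromy results for holomorphic-symplectic varieties. In \emph{Complex and differential geometry}, Springer, 2011.

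\bibitem[MPS21]{MPS} E.~Mazzon and L.~Pille-Schneider. Toric geometry and integral affine structures in non-archimedean mirror symmetry. arXiv preprint, 2021.

\bibitem[NXY19]{NXY} J.~Nicaise, C.~Xu and T.~Y.~Yu. The non-archimedean SYZ fibration. \emph{Compos. Math.} 155, 2019.

\bibitem[OG06]{OG} K.~O'Grady. Irreducible symplectic 4-folds and Eisenbud--Popescu--Walter sextics. \emph{Duke Math. J.} 134, 2006.

\bibitem[OO18]{OO} Y.~Odaka and Y.~Oshima. Collapsing K3 surfaces, tropical geometry and moduli compactifications of Satake, Morgan--Shalen type. arXiv:1810.07685.

\bibitem[RZ11]{RZ} X.~Rong and Y.~Zhang. Continuity of extremal transitions and flops for Calabi--Yau manifolds. \emph{J. Differential Geom.} 89, 2011.

\bibitem[Sch73]{Schmid} W.~Schmid. Variation of Hodge structure: the singularities of the period mapping. \emph{Invent. Math.} 22, 1973.

\bibitem[Son14]{Song} J.~Song. Riemannian geometry of K\"ahler--Einstein currents. arXiv:1404.0445.

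\bibitem[Sus22]{Sus} D.~Sustretov. Combinatorial part of the cohomology of the nearby fibre. arXiv preprint, 2022.

\bibitem[TZ17]{TZ} V.~Tosatti and Y.~Zhang. Collapsing hyperk\"ahler manifolds. arXiv:1705.03299.

\bibitem[Yos01]{Yos} K.~Yoshioka. Moduli spaces of stable sheaves on abelian surfaces. \emph{Math. Ann.} 321, 2001.

\end{thebibliography}

\end{document}
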